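\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{dsfont}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathds{1}}

\begin{document}

\title[A short proof of a decomposition of supermartingales]
{A short proof of the decomposition of nonnegative supermartingales
associated with a submartingale of class $(\Sigma)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A submartingale $X$ of class $(\Sigma)$, with last zero $g$, determines a
$\sigma$-finite measure $\Q$ such that
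$\Q[\Lambda, g\leq t]=\PP[\one_\Lambda X_t]$ for $\Lambda\in\F_t$. When the
increasing process of $X$ is unbounded, Najnudel and Nikeghbali proved that
every nonnegative supermartingale $Z$ splits into the local density $M(F)$ of
a measure $F.\Q$, a uniformly integrable martingale, and a remainder which is
asymptotically negligible under both $\PP$ and $\Q$. We give a short proof,
without stochastic calculus. It rests on one fact, which comes directly from
the identity defining $\Q$: the limit of $Z_t/X_t$ is the largest $F$ such
that $M(F)\leq Z$. The theorem follows by applying this fact to $X$ and to the
constant process $1$. The proof only requires $\PP$ and $\Q$ to be mutually
singular, and this weaker hypothesis is also necessary. The penalisation
results of the same authors are recovered in a few lines.
\end{abstract}

\maketitle

\section*{Notation}
We work on a filtered probability space $(\Omega,\F,(\F_t)_{t\geq0},\PP)$.
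For a measure $\mu$, we write $\mu[Y]$ for the integral of $Y$, $Y.\mu$ for
the measure with density $Y$, and $L^1_+(\mu)$ for the set of nonnegative
integrable functions. The set of nonnegative c\`adl\`ag
$\PP$-supermartingales is denoted by $\mathcal{S}$. For $V,Z\in\mathcal{S}$,
the inequality $V\leq Z$ means that $V_t\leq Z_t$, $\PP$-almost surely, for
each $t$. We call $Z\in\mathcal{S}$ the \emph{local density} of a finite
measure $\nu$ if $\nu[\Lambda]=\PP[\one_\Lambda Z_t]$ for all $t\geq0$ and
$\Lambda\in\F_t$. By convention, $\sup\emptyset=0$, $\inf\emptyset=\infty$,
and a quotient is zero when its denominator vanishes.

\section{Introduction}\label{sec:intro}
In their monograph on Brownian penalisations, Najnudel, Roynette and Yor
\cite{NRY} study a $\sigma$-finite measure on the Wiener space, and use it to
split any nonnegative Brownian supermartingale into three parts
(\cite[Theorem 1.2.5]{NRY}). Yano, Yano and Yor \cite[Section 9]{YYY} obtain
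the analogue for symmetric stable processes. Najnudel and Nikeghbali \cite{NN}
show that no Markov or scaling property is needed. Their setting is the
following class of processes, due to Yor \cite{Y} and studied by Nikeghbali
\cite{N}.

\begin{definition}
A nonnegative submartingale $X$ is of class $(\Sigma)$ if $X=N+A$, where $N$
is a c\`adl\`ag martingale and $A$ is a continuous, adapted, increasing
process, with $A_0=0$ and with $dA_t$ carried by $\{t: X_t=0\}$. Its last zero
is $g:=\sup\{t\geq0: X_t=0\}$.
\end{definition}

In \cite{NN}, the underlying space has the property called (NP): it is the
natural enlargement, in the sense of \cite{B,NN2}, of a space satisfying a
condition of Parthasarathy, for instance the canonical space of continuous or
c\`adl\`ag paths. We only need the following general consequences of (NP),
established in \cite{NN2}, and we assume them throughout.
\begin{itemize}
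\item[(a)] The filtration is right-continuous and $\F=\bigvee_{t\geq0}\F_t$.
\item[(b)] Every martingale has an adapted c\`adl\`ag modification, and the
d\'ebut of a progressive set is a stopping time.
\item[(c)] Every nonnegative c\`adl\`ag martingale is the local density of a
finite measure on $\F$.
\end{itemize}
The measure with which we are concerned is given by the next result.

\begin{theorem}[\cite{NN1,NN3}]\label{thm:Q}
If $X$ is of class $(\Sigma)$, there is exactly one $\sigma$-finite measure
$\Q$ on $\F$ such that $\Q[g=\infty]=0$ and
\begin{equation}\label{eq:Q}
\Q[Y\one_{g\leq t}]=\PP[YX_t]
\end{equation}
for every $t\geq0$ and every nonnegative $\F_t$-measurable variable $Y$.
\end{theorem}

For $F\in L^1_+(\Q)$, let $M(F)$ be the local density of $F.\Q$. The
decomposition theorem \cite[Proposition 4.1]{NN} says that if
$A_\infty=\infty$ almost surely, then every $Z\in\mathcal{S}$ can be written
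\[
Z_t=M_t(z_\infty)+\PP[Z_\infty|\F_t]+\xi_t .
\]
Here $z_\infty$ is the limit of $Z_t/X_t$ under $\Q$, $Z_\infty$ is the limit
of $Z_t$ under $\PP$, and $\xi$ is an element of $\mathcal{S}$ for which both
limits vanish. The full statement is contained in Theorem \ref{thm:main}
below.

The proof in \cite{NN}, like the one in \cite{YYY}, is built on the
Az\'ema--Yor martingale $e^{-A_t}(1+X_t)$. One needs to know, from stochastic
calculus, that it is a martingale, and then that it is the local density of
$e^{-A_\infty}.\Q$. The latter fact is imported from the first construction of
$\Q$, in \cite{NN1}. Three limit theorems are then proved, each by its own
argument (\cite[Propositions 3.1 and 3.2]{NN}): $M_t(F)\to0$ under $\PP$,
$X_t\to\infty$ under $\Q$, and $M_t(F)/X_t\to F$ under $\Q$. After this come
the study of $Z_t/X_t$ and a separate argument for uniformly integrable
martingales. A simpler construction of $\Q$ was found in \cite{NN3}, whose
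authors point out that the first construction is still the one used to obtain
further properties of $\Q$.

In the present paper, these steps are replaced by a single equivalence, valid
for every $X$ of class $(\Sigma)$:
\begin{equation}\label{eq:intro}
M(F)\leq Z \quad\Longleftrightarrow\quad
F\leq\lim_{t\to\infty}\frac{Z_t}{X_t},\quad \Q\text{-almost everywhere}.
\end{equation}
We deduce it from \eqref{eq:Q} and the convergence theorems of Doob and
L\'evy, without using the process $A$. Now the constant process $1$ is also of
class $(\Sigma)$, and its measure is $\PP$. The two martingales in the
decomposition are therefore the same object, computed once for $X$ and once
for $1$, and \eqref{eq:intro} yields all their limits at the same time.

Several ingredients come from earlier work. The restrictions of $\Q$ to the
sets $\{g\leq s\}$ are the building blocks of \cite{NN3}. Dividing $Z$ by a
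density to obtain a convergent supermartingale, applying Fatou's lemma, and
subtracting the two martingales in turn are all steps of the proof in
\cite{NN}. For $X=1$, \eqref{eq:intro} is the familiar description of the
largest uniformly integrable martingale below $Z$, and Corollary
\ref{cor:lebesgue} is the classical theorem of Andersen and Jessen \cite{AJ}.
What we add is the direct proof of \eqref{eq:intro} and its symmetric use,
which make the Az\'ema--Yor martingale and the preliminary limit theorems
unnecessary.

In Section \ref{sec:Q}, we define the martingales $M(F)$ and, in order to be
self-contained, recall from \cite{NN3} why $\Q$ exists. The proof of the
decomposition occupies Sections \ref{sec:limit} and \ref{sec:dec}. In Section
\ref{sec:pen}, we recover the penalisation results of \cite{NN}. No result of
\cite{NN} is used.

\section{The measure $\Q$ and the related martingales}\label{sec:Q}
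We shall use the following consequence of (a) and the monotone class theorem:
an equality or an inequality between two finite measures which holds on every
$\F_t$ holds on $\F$.

For $s\geq0$, let $d_s:=\inf\{u>s: X_u=0\}$, which is a stopping time by (b).
For $t\geq s$,
\begin{equation}\label{eq:sets}
\{g\leq s\}=\{d_s=\infty\}=\{d_s>t\}\cap\{g\leq t\}.
\end{equation}
Suppose that $\Q$ satisfies \eqref{eq:Q}, and put
$\Q^{(s)}:=\one_{g\leq s}.\Q$. This measure has finite mass $\PP[X_s]$. By
\eqref{eq:sets}, and by \eqref{eq:Q} applied to $Y\one_{d_s>t}$,
\begin{equation}\label{eq:Qs}
\Q^{(s)}[Y]=\PP[YX_t\one_{d_s>t}]
\end{equation}
for $t\geq s$ and $Y$ nonnegative and $\F_t$-measurable.

\begin{proof}[Proof of Theorem \ref{thm:Q}, following \cite{NN3}]
Formula \eqref{eq:Qs} determines each $\Q^{(s)}$, which gives uniqueness. For
existence, note that $A$ is constant between $s$ and $d_s$, and that
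$X_{d_s}=0$ on $\{d_s<\infty\}$ by right-continuity. Hence
\[
X_t\one_{d_s>t}=X_{t\wedge d_s}=N_{t\wedge d_s}+A_s,\qquad t\geq s,
\]
is a nonnegative martingale, equal to $X_s$ at time $s$. Extend it to earlier
times by conditioning. By (c), there is a finite measure $\Q^{(s)}$ satisfying
\eqref{eq:Qs}. It gives no mass to the events $\{d_s\leq t\}$, so it is
carried by $\{g\leq s\}$. For $r\leq s\leq t$, \eqref{eq:sets} and the
inequality $d_r\leq d_s$ show that $\one_{g\leq r}.\Q^{(s)}$ has density
$X_t\one_{d_r>t}$ on $\F_t$. Thus $\one_{g\leq r}.\Q^{(s)}=\Q^{(r)}$. The
increasing limit $\Q$ of these measures is carried by $\{g<\infty\}$ and
restricts to $\Q^{(s)}$ on $\{g\leq s\}$. Taking $t=s$ in \eqref{eq:Qs} gives
\eqref{eq:Q}.
\end{proof}

If $\Lambda\in\F_t$ and $\PP[\Lambda]=0$, then
$\Q[\Lambda,g\leq u]=\PP[\one_\Lambda X_u]=0$ for all $u\geq t$, and so
$\Q[\Lambda]=0$. For $F\in L^1_+(\Q)$, the measure $F.\Q$ therefore has a
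density with respect to $\PP$ on each $\F_t$. These densities form a
martingale, and $M(F)$ denotes a nonnegative c\`adl\`ag version of it:
\[
\Q[\one_\Lambda F]=\PP[\one_\Lambda M_t(F)],\qquad \Lambda\in\F_t .
\]
By considering rational times, one also sees that two versions in
$\mathcal{S}$ of the same process are indistinguishable under both $\PP$ and
$\Q$. The choice of versions is thus immaterial. In particular, when
$V\leq Z$, we may replace $V$ by $V\wedge Z$ and suppose that the inequality
holds everywhere.

\section{A maximal property of the limit of $Z_t/X_t$}\label{sec:limit}
In this section, $X$ is any submartingale of class $(\Sigma)$. Since
$\Q[g=\infty]=0$, we have $\Q$-almost everywhere $X_t>0$ for $t$ large enough.

\begin{proposition}\label{prop:key}
Let $Z\in\mathcal{S}$. As $t\to\infty$, the quotient $Z_t/X_t$ converges
$\Q$-almost everywhere to a limit $\ell(Z)\in L^1_+(\Q)$. Up to
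$\Q$-negligible sets, $\ell(Z)$ is the largest $F\in L^1_+(\Q)$ such that
$M(F)\leq Z$.
\end{proposition}

\begin{proof}
Put $R_t:=Z_t/X_t$. For $t>s$, we have $X_t>0$ on $\{d_s>t\}$, so
\eqref{eq:Qs} gives
\begin{equation}\label{eq:R}
\Q^{(s)}[\one_\Lambda R_t]=\PP[\one_\Lambda Z_t\one_{d_s>t}],
\qquad\Lambda\in\F_t .
\end{equation}
The process $(Z_t\one_{d_s>t})_{t>s}$ is a $\PP$-supermartingale, because
$Z\geq0$ and the indicator is adapted and nonincreasing. By \eqref{eq:R},
$(R_t)_{t>s}$ is then a nonnegative supermartingale under the finite measure
$\Q^{(s)}$. It is right-continuous on $\{g\leq s\}$, so it converges
$\Q^{(s)}$-almost everywhere by Doob's theorem (which needs no completeness of
the filtration, see \cite[Theorem 1.3.15]{KS}). As $s$ is arbitrary, $R_t$
converges $\Q$-almost everywhere to a limit $\ell(Z)$.

For any $s,t\geq0$ and $\Lambda\in\F_t$, Fatou's lemma and \eqref{eq:R} give
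\[
\Q^{(s)}[\one_\Lambda\ell(Z)]
\leq\liminf_{n\to\infty}\PP[\one_\Lambda Z_n]\leq\PP[\one_\Lambda Z_t].
\]
Letting $s\to\infty$, we find that $\ell(Z)\in L^1_+(\Q)$ and
$M(\ell(Z))\leq Z$.

Finally, suppose that $M(F)\leq Z$. For $t>s$ and $\Lambda\in\F_t$,
\[
\Q^{(s)}[\one_\Lambda F]\leq\Q[\one_\Lambda\one_{d_s>t}F]
\leq\PP[\one_\Lambda\one_{d_s>t}Z_t]=\Q^{(s)}[\one_\Lambda R_t].
\]
This says that the conditional expectation of $F$ given $\F_t$, under
$\Q^{(s)}$, is at most $R_t$. Let $t\to\infty$ along the integers. L\'evy's
upward theorem gives $F\leq\ell(Z)$, $\Q^{(s)}$-almost everywhere for each
$s$, and hence $\Q$-almost everywhere.
\end{proof}

\begin{corollary}\label{cor:lebesgue}
Let $Z\in\mathcal{S}$ be the local density of a finite measure $\nu$. Then
$\ell(Z).\Q$ is the absolutely continuous part of $\nu$ with respect to $\Q$.
In particular, $\ell(M(F))=F$ for $F\in L^1_+(\Q)$, and $\ell(Z)=0$ if and
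only if $\nu$ and $\Q$ are mutually singular.
\end{corollary}

\begin{proof}
The inequality $M(F)\leq Z$ means that $F.\Q\leq\nu$ on every $\F_t$, or
equivalently on $\F$. So $\ell(Z)$ is the largest $F$ such that $F.\Q\leq\nu$,
and this is the density of the absolutely continuous part of $\nu$.
\end{proof}

\section{The decomposition of nonnegative supermartingales}\label{sec:dec}
We can now prove \cite[Proposition 4.1]{NN}, under a weaker hypothesis.

\begin{theorem}\label{thm:main}
Let $X$ be of class $(\Sigma)$. Assume that $A_\infty=\infty$, $\PP$-almost
surely, or more generally that $\PP$ and $\Q$ are mutually singular. Let
$Z\in\mathcal{S}$, with $\PP$-almost sure limit $Z_\infty$. Then, $\Q$-almost
everywhere, $X_t$ is eventually positive and $Z_t/X_t$ converges to a limit
$z_\infty\in L^1_+(\Q)$. With c\`adl\`ag versions of the martingales,
\[
Z_t=M_t(z_\infty)+\PP[Z_\infty|\F_t]+\xi_t,\qquad t\geq0,
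\]
where $\xi\in\mathcal{S}$, and the following statements hold as $t\to\infty$:
\begin{itemize}
\item[(i)] $Z_\infty\in L^1_+(\PP)$, and $\PP[Z_\infty|\F_t]\to Z_\infty$,
$\PP$-almost surely and in $L^1(\PP)$;
\item[(ii)] $(\PP[Z_\infty|\F_t]+\xi_t)/X_t\to0$, $\Q$-almost everywhere;
\item[(iii)] $M_t(z_\infty)+\xi_t\to0$, $\PP$-almost surely.
\end{itemize}
The decomposition is unique. More precisely, suppose that
$Z_t=M_t(F)+\PP[Y|\F_t]+\xi'_t$ for all $t$, where $F\in L^1_+(\Q)$,
$Y\in L^1_+(\PP)$, and $\xi'\in\mathcal{S}$ satisfies $\xi'_t\to0$,
$\PP$-almost surely, and $\xi'_t/X_t\to0$, $\Q$-almost everywhere. Then
$F=z_\infty$, $\Q$-almost everywhere, $Y=Z_\infty$, $\PP$-almost surely, and
$\xi'$ is indistinguishable from $\xi$.
\end{theorem}

\begin{proof}
If $A_\infty=\infty$, then $g=\infty$, since $A$ is constant after $g$. As
$\Q[g=\infty]=0$, the first hypothesis does imply the second.

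For $Y\in L^1_+(\PP)$, let $U(Y)\in\mathcal{S}$ be the martingale
$(\PP[Y|\F_t])_{t\geq0}$, that is, the local density of $Y.\PP$. Section
\ref{sec:limit} applies to the constant process $1$, for which $g=0$, and for
which $\Q$, $M$ and $\ell(Z)$ become $\PP$, $U$ and $Z_\infty$. Since $\PP$
and $\Q$ are mutually singular, Corollary \ref{cor:lebesgue}, applied to $X$
and then to $1$, gives
\begin{equation}\label{eq:table}
\begin{aligned}
\ell(M(F))&=F, &\qquad \ell(U(Y))&=0, &\qquad&\Q\text{-almost everywhere},\\
M_\infty(F)&=0, & U_\infty(Y)&=Y, &&\PP\text{-almost surely}.
\end{aligned}
\end{equation}

Put $z_\infty:=\ell(Z)$. By Proposition \ref{prop:key} for $X$, the process
$Z-M(z_\infty)$ belongs to $\mathcal{S}$, and by \eqref{eq:table} its limit
under $\PP$ is $Z_\infty$. By Proposition \ref{prop:key} for $1$, applied to
this process, $Z_\infty\in L^1_+(\PP)$ and
\[
\xi:=Z-M(z_\infty)-U(Z_\infty)
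\]
belongs to $\mathcal{S}$. Taking the two limits in this equality, we obtain
$\ell(\xi)=0$ and $\xi_\infty=0$ from \eqref{eq:table}. Together with
\eqref{eq:table}, this proves (ii) and (iii), while (i) is L\'evy's theorem.

If $Z=M(F)+U(Y)+\xi'$ with $\ell(\xi')=0$ and $\xi'_\infty=0$, then
\eqref{eq:table} gives $\ell(Z)=F$ and $Z_\infty=Y$. Hence $\xi'$ is a
c\`adl\`ag modification of $\xi$, and the two are indistinguishable.
\end{proof}

The rest of this section records what else the argument gives.

\begin{remark}
The three limit theorems which precede the decomposition in \cite{NN} are
contained in \eqref{eq:table}. Two of them form its first column, and the
equality $\ell(U(1))=0$ says that $X_t\to\infty$, $\Q$-almost everywhere.
\end{remark}

\begin{remark}
The hypothesis of mutual singularity cannot be weakened. Indeed, (ii) for
$Z=1$ forces $\ell(1)=0$, and by Corollary \ref{cor:lebesgue} with $\nu=\PP$,
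this means that $\PP$ and $\Q$ are mutually singular. The hypothesis is
strictly weaker than $A_\infty=\infty$. For $X_t=e^{B_t-t/2}$, with $B$ a
Brownian motion, one has $A=0$. However, $B$ has unit drift under $\Q$, so the
two measures are mutually singular.
\end{remark}

\begin{remark}
For any $X$ of class $(\Sigma)$ and any $Z\in\mathcal{S}$, the nonnegative
supermartingale $Z-M(\ell(Z))$ has initial expectation
$\PP[Z_0]-\Q[\ell(Z)]$. Since $\ell(M(F))=F$, it follows that $Z$ is of the
form $M(F)$ if and only if $\PP[Z_0]=\Q[\ell(Z)]$. This contains
\cite[Corollary 4.2]{NN}. Next, if $Z$ is a martingale in Theorem
\ref{thm:main}, then so is $\xi$, which is therefore the local density of a
finite measure. By Corollary \ref{cor:lebesgue} for $X$ and for $1$, that
measure is singular with respect to both $\Q$ and $\PP$. This is the
decomposition of measures of \cite[Remark 4.3]{NN}.
\end{remark}

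\section{An application to penalisation}\label{sec:pen}
The next statement contains the two penalisation results
\cite[Propositions 3.9 and 3.10]{NN}, whose hypotheses imply (1) and (2)
respectively. It requires no assumption on $A_\infty$.

\begin{proposition}
Let $X$ be of class $(\Sigma)$, and let $(F_t)_{t\geq0}$ be a nonnegative,
adapted, c\`adl\`ag process which converges $\Q$-almost everywhere to
$F_\infty$. Assume one of the following conditions:
\begin{itemize}
\item[(1)] $(F_t)_{t\geq0}$ is nonincreasing and $F_g\in L^1_+(\Q)$;
\item[(2)] there is $H\in L^1_+(\Q)$ such that $F_tX_t\leq M_t(H)$,
$\PP$-almost surely, for each $t$.
\end{itemize}
Then $F_\infty\in L^1_+(\Q)$ and, for all $s\geq0$ and $\Lambda\in\F_s$,
\[
\PP[\one_\Lambda F_tX_t]\underset{t\to\infty}{\longrightarrow}
\Q[\one_\Lambda F_\infty].
\]
Consequently, if $\Q[F_\infty]>0$, then $0<\PP[F_tX_t]<\infty$ for $t$ large
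enough, and
\[
\frac{\PP[\one_\Lambda F_tX_t]}{\PP[F_tX_t]}
\underset{t\to\infty}{\longrightarrow}
\frac{\Q[\one_\Lambda F_\infty]}{\Q[F_\infty]}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:Q}, it is enough to show that $F_t\one_{g\leq t}\to F_\infty$ in
$L^1(\Q)$, along any sequence of times tending to infinity. Under (1), these
variables are dominated by $F_g$, which suffices.

Under (2), put $H_t:=\one_{g\leq t}M_t(H)/X_t$. The inequality in (2) holds
$\Q$-almost everywhere by Section \ref{sec:Q}, and $\Q[g\leq t,X_t=0]=0$ by
\eqref{eq:Q}. Hence $F_t\one_{g\leq t}\leq H_t$, $\Q$-almost everywhere. Now
$H_t\to H$, $\Q$-almost everywhere, by Corollary \ref{cor:lebesgue}, and
$\Q[H_t]\leq\PP[M_t(H)]=\Q[H]$ by \eqref{eq:Q}. Fatou's lemma then gives
$\Q[H_t]\to\Q[H]$. We conclude by the generalised dominated convergence
theorem, with the dominating functions $H_t$.
\end{proof}

\begin{thebibliography}{99}

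\bibitem{AJ} E. Sparre Andersen and B. Jessen, \emph{Some limit theorems on
set-functions}, Danske Vid. Selsk. Mat.-Fys. Medd. \textbf{25} (1948), no.~5.

\bibitem{B} K. Bichteler, \emph{Stochastic integration with jumps}, Cambridge
University Press, 2002.

\bibitem{KS} I. Karatzas and S. E. Shreve, \emph{Brownian motion and
stochastic calculus}, second edition, Springer, 1991.

\bibitem{NN} J. Najnudel and A. Nikeghbali, \emph{On some properties of a
universal sigma-finite measure associated with a remarkable class of
submartingales}, arXiv:0911.2571; published version in Publ. Res. Inst. Math.
Sci. \textbf{47} (2011), 911--936. Statement numbers refer to the preprint.

\bibitem{NN1} J. Najnudel and A. Nikeghbali, \emph{On some universal
$\sigma$-finite measures and some extensions of Doob's optional stopping
theorem}, arXiv:0906.1782.

\bibitem{NN2} J. Najnudel and A. Nikeghbali, \emph{A new kind of augmentation
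of filtrations}, ESAIM Probab. Stat. \textbf{15} (2011), S39--S57;
arXiv:0910.4959.

\bibitem{NN3} J. Najnudel and A. Nikeghbali, \emph{A new construction of the
$\sigma$-finite measures associated with submartingales of class $(\Sigma)$},
C. R. Math. Acad. Sci. Paris \textbf{348} (2010), 311--316; arXiv:0912.4768.

\bibitem{NRY} J. Najnudel, B. Roynette and M. Yor, \emph{A global view of
Brownian penalisations}, MSJ Memoirs \textbf{19}, Mathematical Society of
Japan, 2009; arXiv:0905.2220.

\bibitem{N} A. Nikeghbali, \emph{A class of remarkable submartingales},
Stochastic Process. Appl. \textbf{116} (2006), 917--938.

\bibitem{YYY} K. Yano, Y. Yano and M. Yor, \emph{Penalising symmetric stable
L\'evy paths}, J. Math. Soc. Japan \textbf{61} (2009), 757--798;
arXiv:0807.4336.

\bibitem{Y} M. Yor, \emph{Les in\'egalit\'es de sous-martingales, comme
cons\'equences de la relation de domination}, Stochastics \textbf{3} (1979),
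1--15.

\end{thebibliography}

\end{document}
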